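\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\LL}{\mathscr{L}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The Classical Cost of Markovian Dephasing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fagnola, Gough, Nurdin and Viola showed that a maximally dephasing quantum Markov semigroup can be driven by classical Wiener noise exactly when its Hamiltonian obstruction vanishes. We give a sharp quantitative extension of this result to arbitrary obstructions and to the full class of Wiener and Poisson noises. Let $\eta\in[0,1]$ be the size of the obstruction relative to the dissipation, $N$ the number of levels, and $\Gamma$ the ratio of the largest dephasing rate to the smallest. The semigroup acquires an exact classical dilation once we add a suitable white noise, which changes no frequency and raises each rate by a relative amount at most
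\[
\eta\,\min\big\{\sqrt N+O(\ln N),\ \tfrac12\ln\Gamma+O(\ln(2+\ln\Gamma))\big\}.
\]
Both bounds are asymptotically optimal, including their leading constants. The case $\eta=0$ is the earlier theorem.
\end{abstract}

\section{Introduction}

An open quantum system can lose coherence by becoming entangled with its environment, or simply by being exposed to a fluctuating classical field. In the second case its evolution is an average of random unitaries. For a quantum Markov semigroup (QMS) in finite dimension, K\"ummerer and Maassen \cite{KM} identified the generators that arise in this way: they are sums of a Hamiltonian term, diffusive terms driven by Wiener processes, and unitary jumps driven by Poisson processes. Not every dephasing QMS is of this kind, as a four-level example of Haagerup and Musat \cite{HM} shows. For recent work on separating classical from quantum decoherence see \cite{SWC,BD,BBS}.

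Our starting point is the study of maximal dephasing by Fagnola, Gough, Nurdin and Viola \cite{FGNV}. Here each coherence decays at a rate $\gamma_{nm}$ and rotates at a frequency $\omega_{nm}$. The \emph{Hamiltonian obstruction} measures the failure of the frequencies to be differences of energies. The main result of \cite{FGNV} is that a diffusive classical dilation exists if and only if the obstruction vanishes. Poisson noise can produce a non-zero obstruction, but how much it can produce was left open.

We answer this question quantitatively. Jumps that shift frequencies also cause decay. We therefore ask for the least $D$ such that some classical model has exactly the frequencies $\omega_{nm}$ and has rates at most $D\gamma_{nm}$. Up to an additive error of at most one, $D$ is also the relative amount of white noise needed to make the given QMS classical. We prove that its largest value is
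\[
\eta\big(\sqrt N+O(\ln N)\big)\quad\text{on $N$ levels},
\]
and
\[
\eta\big(\tfrac12\ln\Gamma+O(\ln\ln\Gamma)\big)\quad\text{when }\gamma_{\max}/\gamma_{\min}\le\Gamma,\ \ \Gamma\to\infty,
\]
where $\eta$ is the relative size of the obstruction. The second law holds uniformly in the dimension and in the number of noise channels.

Our main tool is a dual formulation, in which a sum of signed areas is compared with the Dirichlet form of a weighted graph. The logarithmic law comes from jumps shaped like planar vortices. The square-root law comes from combining these with two-valued jumps, weighted by Kirchhoff's spanning-forest formula.

In Sec.~\ref{sec:back} we fix notation and introduce two examples. In Sec.~\ref{sec:cost} we define the cost $D$ (Definition~\ref{def:cost}), derive its dual form (Lemma~\ref{lem:dual}), and compare it with earlier work. Sec.~\ref{sec:spread} treats the dependence on $\Gamma$ (Theorems~\ref{thm:Gup} and \ref{thm:Glow}). Sec.~\ref{sec:levels} treats the dependence on $N$ (Theorems~\ref{thm:Nup} and \ref{thm:Nlow}) and collects the bounds into the main result (Theorem~\ref{thm:main}).

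\section{Background}\label{sec:back}

We work on $\mathbb C^N$, $N\ge3$, with a fixed orthonormal basis $\{|n\rangle\}$. Inner products are linear in the second argument, $\mathbb T$ is the unit circle, and $C$ denotes an absolute constant that may change from line to line. The generator of a QMS in the Heisenberg picture is
\[
\LL X=\sum_{k=1}^d\Big(L_k^*XL_k-\tfrac12L_k^*L_kX-\tfrac12XL_k^*L_k\Big)+i[H,X].
\]

\subsection{Diagonal generators}

We call $\LL$ \textbf{diagonal} if it annihilates every projection $P=|n\rangle\langle n|$. Since
\[
\LL(P^2)-\LL(P)P-P\LL(P)=\sum_k[P,L_k]^*[P,L_k],
\]
the $L_k$, and then $H$, are diagonal in every representation of such a generator \cite{FGNV}. Write $L_k=\sum_n\lambda_{k,n}|n\rangle\langle n|$, $H=\sum_nh_n|n\rangle\langle n|$ and $\lambda_n=(\lambda_{k,n})_k\in\mathbb C^d$. Then $|n\rangle\langle m|$ is an eigenvector of $\LL$ with eigenvalue $-\gamma_{nm}+i\omega_{nm}$, where the \textbf{rates} and \textbf{frequencies} are
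\begin{equation}\label{eq:rates}
\gamma_{nm}=\tfrac12|\lambda_n-\lambda_m|^2,\qquad
\omega_{nm}=\Im\langle\lambda_n,\lambda_m\rangle+h_n-h_m .
\end{equation}
We write $\LL=\LL(\gamma,\omega)$. Rates and frequencies add when generators are added.

Conversely, a Hermitian matrix $Z=-\gamma+i\omega$ with zero diagonal comes from a diagonal generator whenever
\begin{equation}\label{eq:cpd}
\sum_{n,m}\bar c_nc_mZ_{nm}\ge0\quad\text{for all $c\in\mathbb C^N$ with }\sum_nc_n=0 .
\end{equation}
Indeed, take vectors $\lambda_n$ with Gram matrix $Z_{nm}-Z_{n1}-Z_{1m}$, and $h_n=\omega_{n1}$.

A diagonal generator is \textbf{maximally dephasing} if $\gamma_{nm}>0$ for all $n\ne m$. Its \textbf{spread} is then $\Gamma=\max_{n\neq m}\gamma_{nm}/\min_{n\neq m}\gamma_{nm}$. Its \textbf{Hamiltonian obstruction} is the array $\Delta_{nml}=\omega_{nm}+\omega_{ml}+\omega_{ln}$.

\subsection{Essentially classical generators}

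A generator is \textbf{essentially classical}, or \textbf{classical} for short, if its semigroup has a Markov dilation with a commutative noise algebra.

\begin{theorem}[K\"ummerer--Maassen {\cite[Theorem 1.1.1]{KM}}]\label{thm:KM}
A generator is classical if and only if it is a finite sum of terms
\[
i[H,X],\qquad -\tfrac12\big[[X,R],R\big],\qquad \nu\,(U^*XU-X),
\]
with $H,R$ self-adjoint, $U$ unitary and $\nu>0$. The classical generators form a closed convex cone.
\end{theorem}

For a diagonal generator all of these operators are diagonal. The diffusive terms contribute nothing to $\omega$. A jump $U=\operatorname{diag}(u)$, $u\in\mathbb T^N$, contributes
\begin{equation}\label{eq:jump}
\tfrac{\nu}{2}|u_n-u_m|^2\ \text{ to }\gamma_{nm},\qquad \nu\Im(\bar u_nu_m)\ \text{ to }\omega_{nm}.
\end{equation}
We call a sum of diagonal diffusive terms a \textbf{white noise}. If $\LL(\gamma,\omega)$ is any diagonal generator, then $\LL(\gamma,0)$ is a white noise: replace each $L_k$ by its real and imaginary parts and drop $H$.

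\subsection{Illustrative examples}

The next two generators have $H=0$ and a single coupling operator. They will turn out to be asymptotically extremal.

\begin{example}[Two spins]\label{ex:spins}
Index the basis by $x\in\{0,\dots,M\}^2$ and let $\lambda_x=x_1+ix_2$. Up to an additive constant, $L=J_z\otimes1+i\,1\otimes J_z$ for two spins of size $M/2$. The spread is $\Gamma=2M^2$.
\end{example}

\begin{example}[Geometric ladder]\label{ex:ladder}
For $0<\tau<1$, let
$L=\operatorname{diag}(\tau,\tau^2,\dots,\tau^{N-2},\,i\tau^{N-1},\,0)$.
\end{example}

\section{The classical cost of an obstruction}\label{sec:cost}

From now on $\LL=\LL(\gamma,\omega)$ is maximally dephasing. Inequalities between arrays of rates are entrywise.

\begin{definition}
The \textbf{relative obstruction} of $\LL$ is the least $\eta\ge0$ such that
\[
\Big(\sum_{n,m}a_nb_m\omega_{nm}\Big)^2\le\eta^2\Big(\sum_{n,m}a_na_m\gamma_{nm}\Big)\Big(\sum_{n,m}b_nb_m\gamma_{nm}\Big)
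\]
for all real vectors $a,b$ with zero sum.
\end{definition}

With $\lambda_a=\sum_na_n\lambda_n$, the inequality reads $|\Im\langle\lambda_a,\lambda_b\rangle|\le\eta|\lambda_a||\lambda_b|$. Hence $\eta\le1$, with equality in Examples~\ref{ex:spins} and \ref{ex:ladder}. For $a=\delta_n-\delta_l$ and $b=\delta_m-\delta_l$ the sum on the left is $\Delta_{nml}$. So $\eta=0$ exactly when $\Delta\equiv0$, that is, when $\omega_{nm}=h'_n-h'_m$ for some real $h'$.

\begin{definition}\label{def:cost}
The \textbf{classical cost} $D(\LL)$ is the least $D\ge0$ for which there is a classical generator $\LL(\gamma',\omega)$ with $\gamma'\le D\gamma$. The \textbf{white-noise robustness} $\kappa(\LL)$ is the least $\kappa\ge0$ for which there is a white noise $\mathscr W$, with rates at most $\kappa\gamma$, such that $\LL+\mathscr W$ is classical.
\end{definition}

We allow the value $+\infty$ for now. Finite values are attained, because the cones involved are closed and the rates range over bounded sets. Thus $\kappa=0$ exactly when $\LL$ is classical, and $D=0$ exactly when the obstruction vanishes.

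\begin{proposition}\label{prop:kappa}
We have $D-1\le\kappa\le D$. If $D<\infty$, there is a white noise $\mathscr W$ with rates at most $D\gamma$ such that $\LL+\mathscr W$ has a classical representation whose jumps contribute at most $D\gamma$ to the rates.
\end{proposition}

\begin{proof}
If $\LL+\mathscr W$ is classical and $\mathscr W$ has rates at most $\kappa\gamma$, then $\LL+\mathscr W$ has frequencies $\omega$ and rates at most $(1+\kappa)\gamma$. Conversely, let $\LL(\gamma',\omega)$ be classical with $\gamma'\le D\gamma$, and put $\mathscr W=\LL(\gamma',0)$. Then
$\LL+\mathscr W=\LL(\gamma',\omega)+\LL(\gamma,0)$,
and the last term is a white noise.
\end{proof}

\subsection{Witnesses}

Let $w_{nm}=w_{mn}\ge0$ be weights, and let $B$ be a real antisymmetric matrix with zero row sums. For a family $f=(f_n)$ of scalars, or of vectors in a Hilbert space, put
\[
W(f)=\sum_{n<m}w_{nm}|f_n-f_m|^2,\qquad B[f]=\sum_{n,m}B_{nm}\Im\langle f_n,f_m\rangle .
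\]
Neither quantity changes if we add a constant to $f$ or multiply it by a phase. For real families put $B(x,y)=\sum_{n,m}B_{nm}\langle x_n,y_m\rangle$, so that $B[x+iy]=2B(x,y)$.

\begin{definition}
The pair $(w,B)$ is a \textbf{witness} if
\begin{equation}\label{eq:wit}
|B[u]|\le W(u)\qquad\text{for all }u\in\mathbb T^N .
\end{equation}
\end{definition}

\begin{lemma}\label{lem:dual}
$D(\LL)=\sup B[\lambda]/W(\lambda)$, where the supremum is over witnesses with $w\ne0$. It is unchanged if we require $w_{nm}>0$ for all $n\neq m$.
\end{lemma}

\begin{proof}
By \eqref{eq:rates}, $B[\lambda]=\sum_{n,m}B_{nm}\omega_{nm}$ and $W(\lambda)=\sum_{n,m}w_{nm}\gamma_{nm}$. Suppose $\LL(\gamma',\omega)$ is classical, with jumps $u^j$ at rates $\nu_j$, and $\gamma'\le D\gamma$. By \eqref{eq:jump},
\[
B[\lambda]=\sum_j\nu_jB[u^j]\le\sum_j\nu_jW(u^j)\le\sum_{n,m}w_{nm}\gamma'_{nm}\le D\,W(\lambda).
\]

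For the converse, let $\mathcal C$ be the set of pairs $(g,\omega')$, with $g$ symmetric and zero on the diagonal, such that $\LL(\gamma',\omega')$ is classical for some $\gamma'\le g$. This is a convex cone. It is closed, by Theorem~\ref{thm:KM} and the bound $0\le\gamma'\le g$. If $0\le t<D(\LL)$, then $(t\gamma,\omega)\notin\mathcal C$. Separation gives a symmetric $w$ and an antisymmetric $B$ with
\[
\sum B_{nm}\omega'_{nm}\le\sum w_{nm}g_{nm}\ \text{ on }\mathcal C,\qquad
\sum B_{nm}\omega_{nm}>t\sum w_{nm}\gamma_{nm}.
\]
Since $g$ may be increased, $w\ge0$. Since $\mathcal C$ contains all diagonal Hamiltonian generators, $B$ has zero row sums. The jumps $u$ and $\bar u$ give \eqref{eq:wit}. A small increase of all the weights preserves both \eqref{eq:wit} and the strict inequality.
\end{proof}

\begin{lemma}\label{lem:scale}
If $s\ge0$ and $s\eta\le1$, then $\LL(\gamma,s\omega)$ is a maximally dephasing generator, with relative obstruction $s\eta$ and cost $sD(\LL)$.
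\end{lemma}

\begin{proof}
For $c=a+ib$, the sum in \eqref{eq:cpd} is $|\lambda_a|^2+|\lambda_b|^2-2s\Im\langle\lambda_a,\lambda_b\rangle\ge0$. The rest follows from the definition of $\eta$ and Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Comparison with other results on classical noise}

Bhat and Devendra \cite{BD} characterize the generators of semigroups that are mixed unitary at all times, including semigroups of Schur multipliers, and they too use convex duality. They also prove that every semigroup of unital channels is eventually mixed unitary. Witnesses against mixed unitarity are constructed in \cite{BBS}. These results address membership in the classical set, whereas $D$ and $\kappa$ measure how far outside it a generator can lie.

Watrous \cite{Wat} and Kribs \emph{et al.} \cite{KLPR} show that a unital channel becomes mixed unitary when it is mixed strongly enough with the depolarizing channel or with a suitable conditional expectation. Such noise damps slow and fast coherences alike. In Definition~\ref{def:cost} the added noise must be proportionate to each individual rate, so that slow coherences stay slow. We know of no earlier estimates for this problem. By Lemma~\ref{lem:dual} it asks for an inequality of Grothendieck type, passing from phases to vectors. The constant in the usual Grothendieck inequality on the complete graph grows like $\ln N$ \cite{AMMN}; here it will grow like $\sqrt N$.

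\section{Dependence on the spread of the rates}\label{sec:spread}

\subsection{Vortex jumps}

Both upper bounds rest on the following estimate. The coefficient of the logarithm is exactly one.

\begin{lemma}\label{lem:vortex}
There is an absolute constant $C_0\ge2$ such that, for every witness and every $z\in\mathbb C^N$ with $\max_n|z_n|\le T$,
\[
|B[z]|\le\sum_{n<m}w_{nm}|z_n-z_m|^2\ln\frac{C_0T}{|z_n-z_m|}.
\]
Terms with $z_n=z_m$ are read as zero.
\end{lemma}

\begin{proof}
For $c\in\mathbb C\setminus\{z_1,\dots,z_N\}$ define the \emph{vortex jump} $u^c\in\mathbb T^N$ by $u^c_n=(c-z_n)/|c-z_n|$. Fix $n,m$ with $z_n\neq z_m$, and put $p=(z_n+z_m)/2$ and $v=z_n-z_m$. Then $\bar u^c_nu^c_m=e^{i\phi}$, where
\begin{equation}\label{eq:phi}
\phi=\arg\frac{c-p+v/2}{c-p-v/2}=\Im\frac v{c-p}+O\Big(\frac{|v|^3}{|c-p|^3}\Big),
\end{equation}
the expansion holding uniformly for $|c-p|\ge|v|$.

\emph{Averaging.} The function $\sin\phi$ is odd in $c-p$, so its integral over the disc $|c-p|<R$ vanishes. In polar coordinates $c=re^{i\alpha}$, the boundary of that disc is $r=R+\Re(\bar pe^{i\alpha})+O(1/R)$. Between this curve and the circle $r=R$ we have $\sin\phi=R^{-1}\Im(ve^{-i\alpha})+O(R^{-2})$. Hence
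\[
\lim_{R\to\infty}\int_{|c|<R}\sin\phi\,d^2c
=-\int_0^{2\pi}\Re(\bar pe^{i\alpha})\Im(ve^{-i\alpha})\,d\alpha
=-\pi\Im(\bar pv)=\pi\Im(\bar z_nz_m).
\]
Summing against $B_{nm}$ gives
\begin{equation}\label{eq:avg}
B[z]=\frac1\pi\lim_{R\to\infty}\int_{|c|<R}B[u^c]\,d^2c .
\end{equation}

\emph{Near vortices.} If $|c|\le4T$ then $|c-p|\le5T$. Bound $|u^c_n-u^c_m|^2$ by $4$ when $|c-p|<|v|$, and by $\phi^2$ otherwise. By \eqref{eq:phi},
\[
\frac1\pi\int_{|c|\le4T}|u^c_n-u^c_m|^2\,d^2c\le|v|^2\Big(\ln\frac{5T}{|v|}+C\Big).
\]
Together with \eqref{eq:wit}, this bounds the part $|c|\le4T$ of \eqref{eq:avg} by an expression of the required form.

\emph{Far vortices.} Let $|c|>4T$ and $\epsilon=4T/|c|<1$. Up to a common phase, $u^c_n=e^{i\theta_n}$ with $\theta_n=\Im\log(1-z_n/c)$, and
\[
|\theta_n-\theta_m|\le2|z_n-z_m|/|c|\le\epsilon .
\]
Fix a smooth even function $\chi$, supported in $(-\pi,\pi)$ and equal to one on $[-1,1]$. The fourth derivative of $\chi(t)(\sin\epsilon t-\epsilon t)$ is $O(\epsilon^3)$, so its sine coefficients satisfy $|b_k|\le C\epsilon^3k^{-4}$. Since $\sum B_{nm}(\theta_m-\theta_n)=0$, evaluating the sine series at $t=(\theta_m-\theta_n)/\epsilon$ gives
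\[
B[e^{i\theta}]=\sum_{k\ge1}b_k\,B[e^{ik\theta/\epsilon}].
\]
Applying \eqref{eq:wit} to each term,
\[
|B[u^c]|\le\sum_{k\ge1}|b_k|\,k^2\epsilon^{-2}\,W(\theta)\le C\epsilon\,W(\theta)\le CT|c|^{-3}\,W(z).
\]
The integral of this over $|c|>4T$ is at most $CW(z)$, which we absorb into $C_0$.
\end{proof}

\subsection{A dimension-free upper bound}

To treat many coupling operators at once, we borrow the truncation argument from a standard proof of Grothendieck's inequality \cite[Sec.~3.5]{Ver}. Put $\ell(\Gamma)=\ln(2+\ln\Gamma)$.

\begin{theorem}\label{thm:Gup}
Every maximally dephasing generator of spread $\Gamma$ satisfies $D\le\frac12\ln\Gamma+C\ell(\Gamma)$.
\end{theorem}

\begin{proof}
Rescale time so that $d_{nm}=|\lambda_n-\lambda_m|$ lies in $[\Gamma^{-1/2},1]$ for $n\ne m$. Fix a witness. Call a family $f$ in a Hilbert space $\alpha$-Lipschitz if $|f_n-f_m|\le\alpha d_{nm}$ for all $n,m$. Let $\Lambda$ be the supremum of $|B[f]|$ over $1$-Lipschitz families. It is finite, because we may assume $f_1=0$ and hence $|f_n|\le1$. If the real families $x$ and $y$ are $\alpha$- and $\beta$-Lipschitz, then $(x/\alpha+iy/\beta)/\sqrt2$ is $1$-Lipschitz, so
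\begin{equation}\label{eq:bil}
|B(x,y)|\le\alpha\beta\Lambda .
\end{equation}

Let $f$ be $1$-Lipschitz with $f_1=0$. Take centred, jointly circular complex Gaussian variables $z_n$ with $\mathbb E\bar z_nz_m=\langle f_n,f_m\rangle$. Regarding them as vectors in $L^2$, we have $B[f]=B[z]$. For $T\ge1$, let $\tilde z_n$ be the point of the disc $\{|\zeta|\le T\}$ nearest to $z_n$, and let $e_n=z_n-\tilde z_n$.

The projection onto a closed convex set is nonexpansive, and so is the identity minus that projection. Also $e_n=e_m=0$ outside an event of probability at most $2\exp(-T^2)$, and $\mathbb E|z_n-z_m|^4\le2d_{nm}^4$. By Cauchy--Schwarz,
\[
\mathbb E|e_n-e_m|^2\le2d_{nm}^2\exp(-T^2/2).
\]
So in $L^2$ the families $z$ and $\tilde z$ are $1$-Lipschitz, and $e$ is $2\exp(-T^2/4)$-Lipschitz. By \eqref{eq:bil},
\[
|B[z]-B[\tilde z]|=\big|2B(\Re e,\Im z)+2B(\Re\tilde z,\Im e)\big|\le8\exp(-T^2/4)\,\Lambda .
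\]

The function $\psi(s)=\frac s2\ln(C_0^2T^2/s)$ is concave on $[0,\infty)$ and increasing on $[0,1]$. Apply Lemma~\ref{lem:vortex} to each realization of $\tilde z$, and then use Jensen's inequality:
\[
|B[\tilde z]|\le\sum_{n<m}w_{nm}\,\psi(d_{nm}^2)\le\Big(\tfrac12\ln\Gamma+\ln(C_0T)\Big)W(\lambda).
\]
Choose $T=2\sqrt{\ln(16+8\ln\Gamma)}$, so that $8\exp(-T^2/4)=1/(2+\ln\Gamma)$. Taking the supremum over $f$ and rearranging,
\[
B[\lambda]\le\Lambda\le\Big(1+\frac1{1+\ln\Gamma}\Big)\Big(\tfrac12\ln\Gamma+\ln(C_0T)\Big)W(\lambda).
\]
The claim follows from Lemma~\ref{lem:dual}.
\end{proof}

\subsection{Optimality for two spins}

The lower bound uses the integrality of winding numbers, as do the energy bounds for Ginzburg--Landau vortices \cite{San,Jer}. We sum over scales by averaging over discs, following the decomposition of the Coulomb energy due to Fefferman and de la Llave \cite{FL}.

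\begin{theorem}\label{thm:Glow}
For large $M$, the generator of Example~\ref{ex:spins} has $D\ge\ln M-2\ln\ln M-C$.
\end{theorem}

\begin{proof}
Let $w=1$ on nearest-neighbour pairs of the box $\{0,\dots,M\}^2$, and $w=0$ otherwise. Then $W(\lambda)=2M(M+1)$.

For a complex function $f$ on the box, define the current $I_f(x,y)=\Im(\bar f_xf_y)$ on its directed edges, and set $I_f=0$ on all other edges of $\mathbb Z^2$. Let $\rho_f(p)$ be the anticlockwise sum of $I_f$ around the unit square with centre $p$. For $c\in\mathbb R^2$ put
\[
F_f(c,r)=\sum_{|p-c|<r}\rho_f(p).
\]
With $r_0=\ln M$, $R=M/\ln M$, $Q=[2R,M-2R]^2$ and a constant $\beta>0$ to be chosen, define
\[
B[f]=\beta\int_{r_0}^R\int_QF_f(c,r)\,d^2c\,\frac{dr}{r^3}.
\]
This is a combination of circulations around squares inside the box, so it is given by an antisymmetric matrix with zero row sums.

\emph{Integrality.} Let $u$ take values in $\mathbb T$, and write $F=F_u(c,r)$ with $c\in Q$, $r\le R$. On each edge write $\bar u_xu_y=e^{it}$ with $|t|\le\pi$, where $t$ changes sign with the direction. Let $\partial(c,r)$ be the oriented boundary of the union of the squares counted in $F$. Then $F$ is the sum of $\sin t$ over $\partial(c,r)$, while the sum of $t$ lies in $2\pi\mathbb Z$. We use the elementary inequalities
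\[
|t-\sin t|\le2-2\cos t\quad(|t|\le\pi),\qquad
|F|\le\frac{F^2}{2\pi}+\operatorname{dist}(F,2\pi\mathbb Z).
\]
They give
\begin{equation}\label{eq:int}
|F|\le\frac{F^2}{2\pi}+\sum_{(x,y)\in\partial(c,r)}|u_x-u_y|^2 .
\end{equation}
A given edge lies in $\partial(c,r)$ only if $c$ is in the symmetric difference of two discs of radius $r$ whose centres are one unit apart. That set has area at most $4r$. So the last term of \eqref{eq:int} integrates to at most $4W(u)/r_0$.

\emph{The quadratic term.} Let $\hat\rho(\xi)=\sum_p\rho_u(p)e^{-i\xi\cdot p}$. Let $\hat I_1,\hat I_2$ be the Fourier series of the horizontal and vertical currents, and put $P=|\hat I_1|^2+|\hat I_2|^2$. Then
\[
|\hat\rho(\xi)|^2=\big|(1-e^{i\xi_2})\hat I_1+(e^{i\xi_1}-1)\hat I_2\big|^2\le\min\{|\xi|^2,8\}\,P(\xi).
\]
Since $\sin^2t\le2-2\cos t$, the integral of $P$ over any period cell is at most $4\pi^2W(u)$. The indicator of the disc of radius $r$ has Fourier transform $2\pi rJ_1(r|\xi|)/|\xi|$, where $J_1$ is the Bessel function. By Plancherel's theorem,
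\[
\int_{r_0}^\infty\!\int_{\mathbb R^2}F_u^2\,d^2c\,\frac{dr}{r^3}
=\int_{\mathbb R^2}\frac{|\hat\rho(\xi)|^2}{|\xi|^2}\int_{r_0|\xi|}^\infty J_1(s)^2\,\frac{ds}s\;d^2\xi .
\]
As $\int_0^\infty J_1(s)^2\,ds/s=\frac12$, the cell $[-\pi,\pi]^2$ contributes at most $2\pi^2W(u)$. As $J_1(s)^2\le C/s$, the integrand elsewhere is at most $CP(\xi)/(r_0|\xi|^3)$. So the other cells contribute at most $CW(u)/r_0$ in total.

Thus $|B[u]|\le\beta(\pi+C_1/r_0)W(u)$ for an absolute constant $C_1$, and the choice $\beta=(\pi+C_1/r_0)^{-1}$ gives a witness.

\emph{Evaluation.} We have $\rho_\lambda(p)=2$ on every square of the box, and a disc of radius $r$ contains at least $\pi(r-1)^2$ centres. Lemma~\ref{lem:dual} gives
\[
D\ge\frac{B[\lambda]}{W(\lambda)}\ge\frac{\pi\beta\,(M-4R)^2}{M(M+1)}\Big(\ln\frac R{r_0}-\frac2{r_0}\Big).
\]
The prefactor is $1-O(1/\ln M)$, and $\ln(R/r_0)=\ln M-2\ln\ln M$.
\end{proof}

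\section{Dependence on the number of levels}\label{sec:levels}

The spread is unbounded even for fixed $N$, so a bound in terms of $N$ needs a further argument. Fix a witness with all weights positive. Then $\|x\|^2=W(x)$ makes $\mathcal H=\mathbb R^N/\mathbb R\mathbf 1$ a Hilbert space of dimension $N-1$. Let $\|B\|$ be the norm of the bilinear form $B(x,y)$ on $\mathcal H$. For a non-empty set $S\subseteq\{1,\dots,N-1\}$, called a \textbf{cut}, put $W_S=W(1_S)$.

\subsection{Two-valued jumps and spanning forests}

\begin{lemma}\label{lem:frame}
There are numbers $t_S\ge0$ such that the vectors $\varphi_S=\sqrt{t_S}\,1_S$ satisfy $\sum_S\langle\varphi_S,x\rangle_{\mathcal H}^2=\|x\|^2$ for all $x\in\mathcal H$. In particular, $\sum_St_SW_S=N-1$.
\end{lemma}

\begin{proof}
The weight of a forest is the product of its edge weights. Let $t_S$ be the total weight of the spanning forests with two components, $S$ and its complement, divided by the total weight of the spanning trees. Kirchhoff's formula for the effective resistance (see \cite[Ch.~4]{LP}) states that
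\[
\max_{\|x\|\le1}(x_n-x_m)^2=\sum_St_S\big(1_S(n)-1_S(m)\big)^2 .
\]
So the quadratic forms $\|y\|^2$ and $\sum_Sy(\varphi_S)^2$ on the dual of $\mathcal H$ agree on every functional $y=\delta_n-\delta_m$. By polarization they have the same matrix in the basis $\delta_n-\delta_N$, so they are equal. Taking the trace gives the last claim.
\end{proof}

It follows that the map $a\mapsto f_a=\sum_Sa_S\varphi_S$ takes the Euclidean unit ball onto the unit ball of $\mathcal H$. Hence $\|B\|$ is the operator norm of the antisymmetric matrix
\[
G_{SS'}=B(\varphi_S,\varphi_{S'}).
\]

\begin{lemma}\label{lem:cut}
We have $\|B\|\le N-1$. Moreover, let $S$ be a cut, $0<\epsilon\le\frac12$, and let $q\in\mathbb R^N$ satisfy $\|q\|\le1$ and $2\sqrt{W_S}\max_n|q_n|\le\epsilon$. Then
\[
|B(1_S,q)|\le(1+4N\epsilon)\sqrt{W_S}.
\]
\end{lemma}

\begin{proof}
Let $s=2\cdot1_S-1$ and $s'=2\cdot1_{S'}-1$. Apply \eqref{eq:wit} to $u=s\cos\alpha+is'\sin\alpha$, with $\tan\alpha=\|s\|/\|s'\|$. This gives $|B(s,s')|\le\|s\|\|s'\|$. So $G_{SS'}^2\le t_SW_S\,t_{S'}W_{S'}$, and the Hilbert--Schmidt norm of $G$ is at most $N-1$.

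For the second claim put $p=\|s\|q$, so that $|p_n|\le\epsilon$ and $\|p\|\le\|s\|$. Let $e_n=s_n\big(1-\sqrt{1-p_n^2}\big)$. Then
\[
|e_n-e_m|\le\epsilon^2|s_n-s_m|+2\epsilon|p_n-p_m|,
\]
so $\|e\|\le3\epsilon\|s\|$. The vector $s-e+ip$ lies in $\mathbb T^N$. By \eqref{eq:wit} and the first claim,
\[
|B(s,p)|\le\tfrac12\big(\|s-e\|^2+\|p\|^2\big)+(N-1)\|e\|\|p\|
\le\big(1+3N\epsilon+\tfrac92\epsilon^2\big)\|s\|^2 .
\]
The result follows because $\frac92\epsilon\le N$.
\end{proof}

\subsection{The square-root bound}

\begin{theorem}\label{thm:Nup}
Every maximally dephasing generator on $N$ levels satisfies $D\le\sqrt N+C\ln N$.
\end{theorem}

\begin{proof}
For real $x,y$ we have $|B[x+iy]|\le\|B\|\,W(x+iy)$. Summing over the coupling operators gives $B[\lambda]\le\|B\|W(\lambda)$. By Lemma~\ref{lem:dual} it suffices to bound $\|G\|$.

Put $K=N^5$, and say that a cut $S$ has \emph{scale} $j\in\mathbb Z$ if $K^j\le W_S<K^{j+1}$. By Lemma~\ref{lem:frame}, the numbers $t_S$ of the cuts of scale at least $j$ sum to at most $NK^{-j}$. So every unit vector $a$ supported on these cuts satisfies
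\begin{equation}\label{eq:sup}
\|f_a\|\le1,\qquad\max_n|f_a(n)|\le\sum_S|a_S|\sqrt{t_S}\le\sqrt{NK^{-j}} .
\end{equation}
Write $G=G^{\rm far}+G^{\rm near}$, where $G^{\rm far}$ keeps the entries whose two scales differ by at least two.

\emph{Separated scales.} Let $S$ have scale $j$, and let $a$ be a unit vector supported on scales at least $j+2$. By \eqref{eq:sup}, Lemma~\ref{lem:cut} applies to $q=f_a$ with $\epsilon=2\sqrt{N/K}=2/N^2$. Taking the supremum over $a$,
\[
\sum_{S'\text{ of scale}\,\ge\,j+2}G_{SS'}^2\le(1+8/N)^2\,t_SW_S .
\]
Summing over $S$, we find that half the squared Hilbert--Schmidt norm of $G^{\rm far}$ is at most $(1+8/N)^2(N-1)$. The non-zero singular values of a real antisymmetric matrix come in equal pairs. Therefore
\[
\|G^{\rm far}\|\le(1+8/N)\sqrt{N-1}\le\sqrt N+5 .
\]

\emph{Neighbouring scales.} Let $a,b$ be unit vectors supported on scales $j$ and $j+1$, and put $z=f_a+if_b$. By \eqref{eq:sup}, $W(z)\le2$ and $\max_n|z_n|\le T$, where $T^2=2NK^{-j}$.

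A cut that separates $n$ from $m$ has $W_S\ge w_{nm}$. Hence $z_n=z_m$ whenever $w_{nm}\ge K^{j+2}$. The pairs with $z_n\ne z_m$ thus have total weight at most $1/\sigma$, where $\sigma=N^{-2}K^{-j-2}$. For $x>0$,
\[
x\ln\frac{C_0^2T^2}{x}\le x\ln\frac{C_0^2T^2}\sigma+\sigma,\qquad\text{and}\qquad\frac{T^2}\sigma=2N^{13}.
\]
Using this with $x=|z_n-z_m|^2$ in Lemma~\ref{lem:vortex}, we get
\[
|a^{\mathsf T}Gb|=\tfrac12|B[z]|\le\tfrac12\ln\big(2C_0^2N^{13}\big)+\tfrac14\le C\ln N .
\]
So $G^{\rm near}$ is block tridiagonal, with blocks of norm at most $C\ln N$. Its norm is at most three times that, which completes the proof.
\end{proof}

\subsection{Optimality for the ladder}

\begin{theorem}\label{thm:Nlow}
The generator of Example~\ref{ex:ladder} has $D\ge\dfrac{1-\tau}{1+3\tau}\sqrt{N-2}$.
\end{theorem}

\begin{proof}
Put $k=N-2$, and let $\beta$ be the claimed lower bound. For $f\in\mathbb C^N$ write $\tilde f_j=\tau^{-j}(f_j-f_N)$, and define
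\[
W(f)=\frac1k\sum_{j=1}^k|\tilde f_j|^2+|\tilde f_{k+1}|^2,\qquad
B[f]=\frac{2\beta}k\sum_{j=1}^k\Im\Big(\overline{\tilde f_j}\,\tilde f_{k+1}\Big).
\]
These come from non-negative weights and an antisymmetric matrix with zero row sums. We have $W(\lambda)=2$ and $B[\lambda]=2\beta$, so it suffices to verify \eqref{eq:wit}.

Let $u\in\mathbb T^N$. Put $v_j=u_j-u_N$, $a_j=|\tilde u_j|$, $a^2=\sum_{j\le k}a_j^2$ and $b=|\tilde u_{k+1}|$. We may assume $a>0$. The area of a triangle inscribed in the unit circle is a quarter of the product of its sides, so
\[
|\Im(\bar v_jv_{k+1})|=\tfrac12|v_j||v_{k+1}||v_j-v_{k+1}| .
\]
It follows that
\[
|B[u]|\le\frac{2\beta b}k\sum_{j=1}^k a_j\,\frac{|v_j|+|v_{k+1}|}2 .
\]

Let $y_j=\tau^ja/2$. Since $a_j\le a$ and $|v_j|\le2$, we have $a_j|v_j|/2\le a\min\{y_j,1/y_j\}$. Extend the progression $y_j$ to all $j\in\mathbb Z$, and let $y$ be its member in $[1,1/\tau)$. Then
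\[
\sum_{j\in\mathbb Z}\min\{y_j,1/y_j\}=\frac{1/y+\tau y}{1-\tau}\le\frac{1+\tau}{1-\tau}.
\]
Also $a_j|v_{k+1}|/2\le\tau^{k+1-j}b$, and these terms sum to at most $b\tau/(1-\tau)$. Finally, $W(u)=a^2/k+b^2$ is at least $2ab/\sqrt k$ and at least $b^2$. Therefore
\[
|B[u]|\le\frac{2\beta}k\cdot\frac{(1+\tau)ab+\tau b^2}{1-\tau}
\le\frac\beta{\sqrt k}\cdot\frac{1+3\tau}{1-\tau}\,W(u)=W(u).\qedhere
\]
\end{proof}

\subsection{Classical dilations for an arbitrary obstruction}

The four preceding theorems give the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following properties.
\begin{itemize}
\item[(a)] Let $\LL(\gamma,\omega)$ be maximally dephasing on $N\ge3$ levels, with spread $\Gamma$ and relative obstruction $\eta$. Put
\[
\Theta=\min\big\{\sqrt N+C\ln N,\ \tfrac12\ln\Gamma+C\ln(2+\ln\Gamma)\big\}.
\]
Then $\kappa\le D\le\eta\Theta$. There is a white noise $\mathscr W$, with rates at most $\eta\Theta\gamma$, such that $\LL+\mathscr W$ has an essentially classical dilation whose Poisson terms contribute at most $\eta\Theta\gamma$ to the rates.
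\item[(b)] For $N\ge3$ and $\eta\in[0,1]$, the supremum of $D$ over maximally dephasing generators on $N$ levels with relative obstruction $\eta$ is at least $\eta\sqrt{N-2}$.
\item[(c)] For $\Gamma\ge1$ and $\eta\in[0,1]$, the supremum of $D$ over maximally dephasing generators with spread at most $\Gamma$ and relative obstruction $\eta$ is at least $\eta\big(\tfrac12\ln\Gamma-C\ln(2+\ln\Gamma)\big)$.
\end{itemize}
The lower bounds in (b) and (c), decreased by one, also hold for $\kappa$.
\end{theorem}

\begin{proof}
If $\eta=0$ then $D=0$. Otherwise apply Theorems~\ref{thm:Gup} and \ref{thm:Nup} to $\LL(\gamma,\omega/\eta)$ and use Lemma~\ref{lem:scale}. This gives $D\le\eta\Theta$.

For (b) and (c), the same lemma reduces us to $\eta=1$. For (b), let $\tau\to0$ in Theorem~\ref{thm:Nlow}. For (c) with large $\Gamma$, take $M=\lfloor\sqrt{\Gamma/2}\rfloor$ in Theorem~\ref{thm:Glow}. For the remaining $\Gamma$ the bound is negative once $C$ is large. The class is non-empty in that range too, since the three cube roots of unity give $\Gamma=\eta=1$.

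All statements about $\kappa$ and $\mathscr W$ follow from Proposition~\ref{prop:kappa}.
\end{proof}

At $\eta=0$, both $\mathscr W$ and the Poisson terms in (a) vanish, and we recover the diffusive dilation of \cite{FGNV}.

\section{Conclusion}

We have determined how much decoherence classical noise must cause, in the worst case, to reproduce a Hamiltonian obstruction. Relative to the given rates, the answer is asymptotically $\eta\sqrt N$ in terms of the number of levels, and $\frac\eta2\ln\Gamma$ in terms of the spread.

One consequence is a stable form of the theorem of \cite{FGNV}. If $\eta\sqrt N$ or $\eta(1+\ln\Gamma)$ is small, some classical model matches every frequency exactly and every rate to within a small relative error. In the other direction, no bounded increase of the rates suffices in general. For two spins of size $J$ with the single coupling operator $J_z\otimes1+i\,1\otimes J_z$, every classical model with the correct frequencies dephases some coherence at least $(1-o(1))\ln J$ times too fast.

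Several questions remain. We have not determined the second-order terms; in particular, the largest cost on $N$ levels may be $\sqrt N+O(1)$. Nor do our results give an efficient test for whether an individual generator is classical. The corresponding problem for general unital channels is NP-hard \cite{LW}, and it would be useful to know how well $D$ can be approximated in polynomial time.

\end{document}
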